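\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{ob}[te]{Observation}
\newtheorem{nt}[te]{Notation}

\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short proof of the measurable Birkhoff - von Neumann theorem]{A short proof of the approximate measurable\\ Birkhoff - von Neumann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\u aunescu and R\u adulescu proved that a doubly stochastic element of multiplicity $n$, over a countable measure preserving equivalence relation, is arbitrarily close to a sum of $n$ elements of the full group. We give a short, self-contained proof. One explicit exchange between two partial isomorphisms removes a fixed proportion of the error, and the theorem follows by repeating it.
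\end{abstract}
\maketitle

A square matrix of non-negative integers, in which all rows and columns add up to $n$, is a sum of $n$ permutation matrices. This is the integer form of the Birkhoff - von Neumann theorem. In the language of graphs it is K\H onig's theorem \cite{Ko} on colouring the edges of a bipartite multigraph.

P\u aunescu and R\u adulescu \cite{Pa-Ra} studied matrices indexed by a countable measure preserving equivalence relation, with the full group in place of the permutations. Exact decomposition is then impossible in general, see \cite{La} and Example 2.8 of \cite{Pa-Ra}. Their main result, Theorem 3.9, is that it becomes possible after an arbitrarily small change of the matrix. They enlarge a partial isomorphism along augmenting paths of bounded length and estimate the gain. They then remove it from the matrix, repair what is left, and use induction on $n$.

Other routes to this result come from measurable combinatorics. One can obtain almost perfect matchings by eliminating short augmenting paths, following Elek and Lippner \cite{El-Li} and Lyons and Nazarov \cite{Ly-Na}. T\'oth \cite[Theorem 3]{To} derived an approximate K\H onig theorem for graphings from the results of \cite{CLP}. The closest work to ours, and the shortest treatment known to us, is by Greb\'\i k \cite[Theorem 1.2(I)]{Gr}, who allows any bounded degree Borel graph without odd cycles. He starts from the approximate Vizing theorem of \cite{Gr-Pi}, flips alternating paths that begin in sparse Borel sets, and passes to a limit colouring. The error is then bounded by showing that the remaining paths are long.

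The proof given here needs no estimate on the length of paths, no sparse sets, no limit colouring and no induction on $n$. Its combinatorial ideas are old. Interchanging two colours along an alternating path is K\H onig's argument. Sorting the uncoloured edges by their pair of missing colours, and treating one class at a time, is a device from algorithms for finite graphs \cite{Ga-Ka,GNKLT}, described also in Section 1.2 of \cite{ABBCSZ}. Our contribution is to notice that this is all the measurable theorem requires. Since rows and columns are given separately, all the paths of one class, whatever their lengths, are flipped by a single Borel formula of Cantor - Schr\"oder - Bernstein type. Each such flip lowers the error by a constant factor.

\section{Introduction}

\subsection{Preliminaries}

Throughout, $E$ is a countable Borel equivalence relation on a standard probability space $(X,\mu)$. We write $[[E]]$ for the set of \emph{partial isomorphisms}, that is, Borel isomorphisms $\vp:\dom\vp\to\ran\vp$ between Borel subsets of $X$, with graph contained in $E$. The empty map is allowed. We assume that $E$ is \emph{measure preserving}: each element of $[[E]]$ preserves $\mu$.

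The \emph{full group} $[E]$ consists of the partial isomorphisms from $X$ onto $X$. As usual we neglect null sets, so a partial isomorphism with conull domain counts as an element of $[E]$. The \emph{counting measure} $\nu$ on $E$ is given by
\[\int_Ef\,d\nu=\int_X\sum_{yEx}f(x,y)\,d\mu(x).\]

\begin{nt}
For $\vp\in[[E]]$ and a Borel set $S\subset X$, we denote by $\vp|_S$ the restriction of $\vp$ to $S\cap\dom\vp$, and by $\vp(S)$ the range of this restriction. If finitely many partial isomorphisms have pairwise disjoint domains and pairwise disjoint ranges, they glue to an element of $[[E]]$, which we write as their union.
\end{nt}

\subsection{Basic definitions}

We use the terminology of \cite{Pa-Ra}. A \emph{collection} is a finite or countable indexed family of partial isomorphisms, with repetitions allowed.

\begin{de}
For $\vp\in[[E]]$ let $M(\vp)$ be the characteristic function of its graph. The \emph{associated matrix} of a collection $\Phi=\{\vp_i\}_i$ is $M(\Phi)=\sum_iM(\vp_i)$.
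\end{de}

The row sum $\sum_yM(\Phi)(x,y)$ counts the members of $\Phi$ whose domain contains $x$. The column sum $\sum_xM(\Phi)(x,y)$ counts those whose range contains $y$.

\begin{de}
A collection $\Phi$ is a \emph{doubly stochastic element} (DSE) \emph{of multiplicity} $n\geqslant1$ if all row and column sums of $M(\Phi)$ are equal to $n$. In this case $\int M(\Phi)\,d\nu=n$.
\end{de}

\subsection{Distance and decomposability}

For two collections with integrable matrices put
\[d(\Phi,\Psi)=\int_E|M(\Phi)-M(\Psi)|\,d\nu.\]

\begin{de}
A DSE of multiplicity $n$ is \emph{decomposable} if it has the same matrix as a collection of $n$ elements of $[E]$. It is \emph{almost decomposable} if it is a $d$-limit of decomposable ones.
\end{de}

\section{Two lemmas on partial isomorphisms}

\subsection{The exchange}

The first lemma lets two partial isomorphisms absorb a third, provided one of them has room for its domain and the other has room for its range.

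\begin{lemma}\label{exchange}
Let $\alpha,\beta,\psi\in[[E]]$ satisfy $\dom\psi\cap\dom\alpha=\es$ and $\ran\psi\cap\ran\beta=\es$. Then there are $\alpha',\beta'\in[[E]]$ with
\[M(\alpha')+M(\beta')=M(\alpha)+M(\beta)+M(\psi).\]
\end{lemma}
\begin{proof}
Let $S_0=\dom\psi$, $S_{k+1}=\alpha^{-1}(\beta(S_k))$ and $S=\bigcup_{k\geqslant0}S_k$. The set $S$ is Borel and $S=S_0\cup\alpha^{-1}(\beta(S))$. As $S_0$ misses $\dom\alpha$, a point $x\in\dom\alpha$ lies in $S$ if and only if $\alpha(x)\in\beta(S)$. Hence
\[\alpha(S)\subset\beta(S)\qquad\mbox{and}\qquad\alpha(S^c)\cap\beta(S)=\es.\]
Interchange $\alpha$ and $\beta$ on $S$, and attach $\psi$ to the second map:
\[\alpha'=\alpha|_{S^c}\cup\beta|_S,\qquad\qquad\beta'=\beta|_{S^c}\cup\alpha|_S\cup\psi.\]
The two parts of $\alpha'$ have disjoint domains, and their ranges $\alpha(S^c)$ and $\beta(S)$ are disjoint. The three parts of $\beta'$ have their domains in the disjoint sets $S^c$, $S\sm S_0$, $S_0$, and their ranges in the disjoint sets $\beta(S^c)$, $\beta(S)$, $(\ran\beta)^c$. So $\alpha',\beta'\in[[E]]$. The matrices of the five parts add up to $M(\alpha)+M(\beta)+M(\psi)$.
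\end{proof}

\subsection{Extension to the full group}

The second lemma is a standard fact, also used in \cite{Pa-Ra}. We include the proof for completeness.

\begin{lemma}\label{extension}
Every $\theta:A\to B$ in $[[E]]$ extends to an element $\tilde\theta\in[E]$.
\end{lemma}
\begin{proof}
Follow the points of $B^c$ under the iterates of $\theta$, for as long as these are defined. If $\theta^k(x)=\theta^l(x')$ with $x,x'\in B^c$ and $0\leqslant k\leqslant l$, then $x=\theta^{l-k}(x')$, which forces $k=l$ and $x=x'$. So the sets $\theta^k(B^c)$ are disjoint, and $\mu(B^c\cap\dom\theta^k)=\mu(\theta^k(B^c))\to0$. Thus almost every $x\in B^c$ has a last iterate $\tau(x)\in A^c$, possibly $x$ itself. The map $\tau$ is injective by the same remark, so $\tau\in[[E]]$. Its range is almost all of $A^c$, because $\mu(A^c)=\mu(B^c)$. Take $\tilde\theta=\theta\cup\tau^{-1}$.
\end{proof}

\section{Main result}

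We build the $n$ maps together, keeping their sum below the given matrix. The next proposition is one step of this construction.

\begin{p}\label{step}
Let $\Phi=\{\vp_1,\ldots,\vp_m\}$ be a collection such that $M(\Phi)$ has all row and column sums at most $n$. For any collection $\Theta=\{\theta_1,\ldots,\theta_n\}$ with $M(\Theta)\leqslant M(\Phi)$, there is a collection $\Theta'=\{\theta_1',\ldots,\theta_n'\}$ with $M(\Theta')\leqslant M(\Phi)$ and
\[d(\Phi,\Theta')\leqslant\Big(1-\frac1{mn^2}\Big)\,d(\Phi,\Theta).\]
\end{p}
\begin{proof}
Let $R=M(\Phi)-M(\Theta)\geqslant0$. For $1\leqslant i\leqslant m$ and $1\leqslant a,b\leqslant n$, let $\psi_{i,a,b}$ be the restriction of $\vp_i$ to the set of those $x\in\dom\vp_i$ for which
\[R(x,\vp_i(x))>0,\qquad x\notin\dom\theta_a,\qquad\vp_i(x)\notin\ran\theta_b.\]
As $R$ takes integer values, $M(\psi_{i,a,b})\leqslant R$.

If $R(x,y)>0$, then row $x$ and column $y$ of $M(\Theta)$ have sums less than $n$. So there are $a,b$ with $x\notin\dom\theta_a$ and $y\notin\ran\theta_b$, and for these $\sum_iM(\psi_{i,a,b})(x,y)=M(\Phi)(x,y)\geqslant R(x,y)$. It follows that $R\leqslant\sum_{i,a,b}M(\psi_{i,a,b})$. This sum has $mn^2$ terms, so some $\psi=\psi_{i,a,b}$ satisfies
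\[\int M(\psi)\,d\nu\geqslant\frac1{mn^2}\int R\,d\nu=\frac{d(\Phi,\Theta)}{mn^2}.\]

If $a=b$, replace $\theta_a$ by $\theta_a\cup\psi$. If $a\neq b$, replace $\theta_a,\theta_b$ by the two maps that Lemma \ref{exchange} gives for $\alpha=\theta_a$, $\beta=\theta_b$ and $\psi$. In both cases the new collection $\Theta'$ has matrix $M(\Theta)+M(\psi)\leqslant M(\Phi)$, so $d(\Phi,\Theta')=d(\Phi,\Theta)-\int M(\psi)\,d\nu$.
\end{proof}

\begin{te}[P\u aunescu - R\u adulescu]\label{main}
Every doubly stochastic element, finite or countable, is almost decomposable.
\end{te}
\begin{proof}
Let $\Phi$ be a DSE of multiplicity $n$ and let $\ve>0$. Since $M(\Phi)$ is integrable, $\Phi$ has a non-empty finite subcollection $\Phi_0$ with $d(\Phi,\Phi_0)<\ve/4$. Start from $n$ empty maps and apply Proposition \ref{step} to $\Phi_0$ repeatedly. After finitely many steps we have $\Theta=\{\theta_1,\ldots,\theta_n\}$ with $M(\Theta)\leqslant M(\Phi_0)\leqslant M(\Phi)$ and $d(\Phi_0,\Theta)<\ve/4$. Hence $d(\Phi,\Theta)<\ve/2$.

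By Lemma \ref{extension}, extend these maps to a decomposable DSE $\tilde\Theta=\{\tilde\theta_1,\ldots,\tilde\theta_n\}$. Both $M(\Phi)$ and $M(\tilde\Theta)$ lie above $M(\Theta)$ and have integral $n$. Therefore $d(\tilde\Theta,\Theta)=d(\Phi,\Theta)$, and $d(\Phi,\tilde\Theta)<\ve$.
\end{proof}

\begin{ob}
For a DSE with $m$ members we can take $\Phi_0=\Phi$. Then $k$ steps give a decomposable DSE at distance at most $2n(1-\frac1{mn^2})^k$ from $\Phi$. The matrices $M(\Theta)$ increase to $M(\Phi)$ almost everywhere, but the individual maps $\theta_j$ need not converge, since an exchange may alter them on a large set. This is why the argument does not give an exact decomposition.
\end{ob}

\subsection{Applications to Borel graphs}

Invariance of the measure plays no part in Lemma \ref{exchange} or Proposition \ref{step}. The proposition holds, with the same proof, when $\nu$ is replaced by any finite Borel measure on $E$.

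Consider a Borel graph of maximum degree $n\geqslant1$ with a Borel bipartition, and let $E$ be its connectedness relation. By \cite[Proposition 4.6]{KST}, a Borel graph of degree at most $D$ has a proper Borel vertex colouring with $D+1$ colours. Applied to the line graph, this splits the edges into $2n-1$ Borel matchings. Viewed as maps from the first side to the second, they form a collection $\Phi$ as in Proposition \ref{step}. So, for any finite Borel measure on the edges and any $\ve>0$, there are $n$ disjoint Borel matchings that cover all the edges outside a set of measure less than $\ve$.

This is the approximate K\H onig theorem of \cite{Gr} in the case of a Borel bipartition. We do not recover the case where the graph is only assumed to have no odd cycles, which Theorem \ref{main} does not need.

\end{document}
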